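\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\m}{\mathbf}
\newcommand{\mc}{\mathcal}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{theointro}{Theorem}

\title[Parallel sectors and Poisson boundaries]{Poisson boundaries of buildings and their lattices via parallel sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof of Derimay's theorem that the chambers at infinity of a regular thick Euclidean building form a Poisson boundary of the building and of each of its lattices. A comparison of two parallel sectors replaces the Martin compactification, and it applies to every irreducible isotropic walk. We then shorten the passage from this theorem to cocycle rigidity with hyperbolic-like targets.
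\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Furstenberg's Poisson formula \cite{Fur63} represents bounded harmonic functions on a symmetric space of non-compact type as integrals over a flag manifold. Its transfer to lattices \cite{Fur71} became one of the basic tools of rigidity theory. Euclidean buildings are the non-archimedean counterparts of symmetric spaces, and the role of the flag manifold is played by the space $\Omega$ of chambers at infinity, with its harmonic measures $\nu_x$. An exotic building may have very few automorphisms, so a Poisson formula for it has to come from its geometry.

Such a formula is the main result of Derimay \cite[Theorem 2]{Der25}. We give a simpler proof of it, in the following form. A \emph{lattice} in $X$ is a group $\Gamma<\Aut(X)$ with finite vertex stabilizers such that $\sum 1/|\Gamma_x|<\infty$, where $x$ runs over representatives of the vertex orbits. It is \emph{uniform} if there are finitely many orbits. The moments of a measure on $\Gamma$ are those of $d(o,\gamma o)$, for a base vertex $o$.

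\begin{theointro}\label{A}
Let $X$ be a locally finite regular thick Euclidean building, irreducible or not, and let $P$ be an irreducible isotropic random walk on $X$. Then
$$B_{PF}(X,P)=(\Omega,(\nu_x)_x).$$
Every lattice $\Gamma$ in $X$ carries a symmetric generating probability measure $\mu$ with finite first moment such that, $\Gamma$-equivariantly,
$$B_{PF}(\Gamma,\mu)=(\Omega,\nu_o).$$
If $\Gamma$ is uniform, then $\mu$ has a finite exponential moment.
\end{theointro}

In \cite{Der25} the walk $P$ is also assumed symmetric and of bounded range. The hard step is the first equality. It is deduced there from the Martin compactification of $X$, computed by R\'emy and Trojan \cite{RT26} from the asymptotics of Green kernels, and from Parkinson's law of large numbers with regular drift \cite{Par07}. For earlier work on harmonic functions on buildings, see \cite[Section 6.D]{Kai05} and its references. More recently, Ciobotaru and Le Bars \cite{CLB26} identified Poisson boundaries of uniform lattices with $\Omega$, equipped with a stationary measure, using mean proximality and Kaimanovich's strip criterion. A discretization procedure for general locally compact groups is given in \cite{Der26}.\medskip

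Our proof uses no Martin boundary, spherical functions or entropy, and we never have to show that the walk converges or has a drift. The walk from $x$ can be sampled at time $n$ by choosing a chamber $\omega$ with law $\nu_x$ and, independently, a position in the sector from $x$ to $\omega$. The same position in the parallel sector from $o$ to $\omega$ is at distance at most $d(o,x)$. A bounded harmonic function is nearly constant on that scale around the walk, and this forces it to be a Poisson integral. The integrand is unique because two chambers of a thick spherical building have a common opposite.

Both ingredients of this comparison have a history. The oscillation estimate is the one behind martingale proofs of the Choquet--Deny theorem (see \cite{Rau83}), and averages over parallel sectors are used to prove amenability of boundary actions \cite{RS96,Kai05}. To pass from $X$ to $\Gamma$ we use the same first return construction as \cite{Der25}, which goes back to \cite{Fur71}; its short proof is included.\medskip

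The main application of Theorem \ref{A} is the following result \cite[Theorems 4 and 5]{Der25}, which extends work of Guirardel, Horbez and L\'ecureux \cite{GHL22}. Geometric rigidity is recalled in Definition \ref{def:rigid}. Taking $Y$ to be a point gives the statement for morphisms.

\begin{theointro}\label{B}
Let $X$ be as in Theorem \ref{A}, with all irreducible factors of dimension at least $2$. Let $\Gamma$ be a lattice in $X$, with an ergodic measure-preserving action on a standard probability space $Y$. If $\Lambda$ is geometrically rigid with respect to $\m D$, then every cocycle $\Gamma\times Y\to\Lambda$ is cohomologous to one with values in a subgroup that virtually fixes a point of $\m D$.
\end{theointro}

The proof in \cite{Der25} classifies the special subgroups of the Weyl group, in the sense of Bader and Furman. We replace this classification by an argument about three apartments that pairwise share a half. The proof in \cite{Der25} also assumes property (T) for $\Gamma$. We check that Oppenheim's argument for uniform lattices \cite{Opp24} gives it for all lattices.\medskip

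\noindent\textbf{Organisation of the paper.} Section \ref{sec:buildings} lists the facts on buildings that we quote and proves three lemmas on harmonic measures. Section \ref{sec:walks} completes the proof of Theorem \ref{A}. Sections \ref{sec:weyl} and \ref{sec:rigid} are needed only for Theorem \ref{B}.

\section{Buildings and harmonic measures}\label{sec:buildings}
\subsection{Notation and standard facts}
We follow \cite{AB08} and the conventions of \cite{Par06b}. The building $X$ carries its complete apartment system and its CAT(0) metric $d$. Its chambers are called \emph{alcoves}, to distinguish them from the chambers at infinity. Let $\Sigma$ be the model apartment, $\Sigma^+$ its closed fundamental sector, and $W_0$ the finite Weyl group, with longest element $w_0$. Let $L$ be the coweight lattice, $L^+=L\cap\Sigma^+$, and let $\rho$ be the sum of the fundamental coweights. It lies in the interior of $\Sigma^+$.

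Let $V$ be the set of good vertices of $X$, those modelled on $L$, and fix $o\in V$. We write $\sigma(x,y)\in L^+$ for the vector distance, so that $d(x,y)=|\sigma(x,y)|$, and we put $V_\lambda(x)=\{y\in V:\sigma(x,y)=\lambda\}$. The map $\sigma(x,\cdot)$ is $1$-Lipschitz, being a retraction onto an apartment followed by the folding onto $\Sigma^+$.

For $x\in V$ and $\omega\in\Omega$, let $\mc S(x,\omega)$ be the closed sector from $x$ to $\omega$, and let $v_\lambda(x,\omega)$ be its point with coordinate $\lambda\in\Sigma^+$. The alcoves containing $x$ form a finite thick spherical building of type $W_0$. The one lying in $\mc S(x,\omega)$ is the \emph{germ} of this sector. The maps $v_{n\rho}(x,\cdot)$, $n\ge1$, define increasingly fine finite partitions of $\Omega$, which generate its Borel $\sigma$-algebra.

We quote three basic facts. Each passes from irreducible buildings to products factor by factor.
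\begin{enumerate}
\item[(B1)] The number $N_\lambda=|V_\lambda(x)|$ is independent of $x$. The number of $y\in V_\lambda(x)$ with $\sigma(y,z)=\lambda'$ depends only on $\lambda$, $\lambda'$ and $\sigma(x,z)$. See \cite[Theorem 5.15 and Corollary 5.22]{Par06a}.
\item[(B2)] There is a unique probability measure $\nu_x$ on $\Omega$ under which $v_\lambda(x,\cdot)$ is uniform on $V_\lambda(x)$ for every $\lambda\in L^+$. These \emph{harmonic measures} are equivalent, and there is a homomorphism $\chi:L\to\m R_{>0}$ such that
$$\frac{\mathrm d\nu_y}{\mathrm d\nu_x}(\omega)=\chi\bigl(\sigma(x,z)-\sigma(y,z)\bigr)\quad\text{for } z\in V\cap\mc S(x,\omega)\cap\mc S(y,\omega).$$
See \cite[Theorems 3.4 and 3.17]{Par06b}.
\item[(B3)] Two sectors with the same base vertex and opposite germs are opposite sectors of an apartment. See \cite[Proposition 1.12]{Par00}.
\end{enumerate}
Isomorphic factors of $X$ are given the same labelling and scale. Then $\Aut(X)$ preserves $d$ and $V$, and $g\nu_x=\nu_{gx}$.

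Working in the apartment provided by (B3), we see that for $y,z\in V$:
\begin{equation}\label{eq:extend}
\parbox{0.82\textwidth}{if the germ of $\mc S(z,\eta)$ is opposite the germ of a sector based at $z$ and containing $y$, then $z\in\mc S(y,\eta)$.}
\end{equation}
Finally, $\mc S(x,\omega)$ and $\mc S(y,\omega)$ share a subsector, on which their coordinates differ by a translation. So the convex function $t\mapsto d(v_{t\lambda}(x,\omega),v_{t\lambda}(y,\omega))$ is bounded on $[0,\infty)$, hence non-increasing. This gives
\begin{equation}\label{eq:parallel}
d\bigl(v_\lambda(x,\omega),v_\lambda(y,\omega)\bigr)\le d(x,y).
\end{equation}

\subsection{Stationarity and concentration}
The mean value property and the limiting behaviour of the harmonic measures are known (see \cite{Par06b,RT26}). We prove directly what we need.

\begin{lem}\label{lem:mean}
For $x\in V$ and $\lambda\in L^+$, we have $\frac1{N_\lambda}\sum_{y\in V_\lambda(x)}\nu_y=\nu_x$.
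\end{lem}
\begin{proof}
Let $\omega\in\Omega$. For all large $n$, the vertex $z=v_{n\rho}(x,\omega)$ lies in $\mc S(y,\omega)$ for every $y\in V_\lambda(x)$. By (B2), the density at $\omega$ of the left side with respect to $\nu_x$ is then $N_\lambda^{-1}\sum_y\chi(n\rho-\sigma(y,z))$. By (B1) this number depends only on $\lambda$ and $n$. The density thus takes the same value at any two chambers, and its integral is $1$.
\end{proof}

Thickness enters the proof of Theorem \ref{A} only through the next lemma.

\begin{lem}\label{lem:opp}
For each $z\in V$ choose an alcove $D(z)$ containing $z$. Let $y\in V$, let $\eta$ have law $\nu_y$, and put $y_j=v_{j\rho}(y,\eta)$. With probability at least $1-(1-1/N_\rho)^k$, there is $0\le j<k$ such that the germ of $\mc S(y_j,\eta)$ is opposite $D(y_j)$.
\end{lem}
\begin{proof}
Recall why two chambers $C,D$ of a thick spherical building have a common opposite. Among the chambers opposite $C$, take one farthest from $D$. If it is not opposite $D$, then it has a panel whose other chambers are all farther from $D$. There are at least two of them, and only one fails to be opposite $C$, a contradiction.

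The vertex $y_{j+1}$ determines the geodesic from $y$ to $y_{j+1}$. It therefore determines $y_0,\ldots,y_j$ and the germs of $\mc S(y_i,\eta)$ for $i\le j$. Given $y_j=z$, it is uniformly distributed on its possible values, and these lie in $V_\rho(z)$. So it suffices to show that one possible value gives a germ at $z$ opposite $D(z)$.

Let $C$ be the germ of a sector based at $z$ and containing $y$. Choose $\eta'\in\Omega$ such that the germ of $\mc S(z,\eta')$ is opposite both $C$ and $D(z)$. By \eqref{eq:extend} we have $z=v_{j\rho}(y,\eta')$, so $v_{(j+1)\rho}(y,\eta')$ is such a value.
\end{proof}

\begin{lem}\label{lem:conc}
Let $\omega\in\Omega$, $m\ge1$ and $x_n=v_{n\rho}(o,\omega)$. Then
$$\nu_{x_n}\{\eta: v_{m\rho}(o,\eta)=x_m\}\longrightarrow1\quad\text{as }n\to\infty.$$
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:opp} with $y=x_n$, taking for $D(z)$ the germ of a sector based at $z$ and containing $o$. By \eqref{eq:extend}, with $\nu_{x_n}$-probability at least $1-(1-1/N_\rho)^k$, the sector $\mc S(o,\eta)$ contains a vertex $z\in V$ with $d(z,x_n)\le k|\rho|$. In that case
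$$d\bigl(z,v_{n\rho}(o,\eta)\bigr)=|\sigma(o,z)-\sigma(o,x_n)|\le k|\rho|,$$
so $d(x_n,v_{n\rho}(o,\eta))\le2k|\rho|$. For $n\ge m$, convexity of the metric gives
$$d\bigl(x_m,v_{m\rho}(o,\eta)\bigr)\le 2k|\rho|\,m/n.$$
Distances between distinct vertices are bounded below, so these two vertices coincide once $n$ is large in terms of $k$ and $m$. As $k$ is arbitrary, the lemma follows.
\end{proof}

\section{Random walks}\label{sec:walks}
\subsection{Isotropic walks and harmonic functions}
A random walk on $X$ is a Markov kernel $P$ on $V$. It is \emph{isotropic} if $P(x,y)$ depends only on $\sigma(x,y)$. Let $H^\infty(X,P)$ be the space of bounded real functions $h$ on $V$ with $Ph=h$. We use the usual characterization of the Poisson--Furstenberg boundary: $B_{PF}(X,P)=(\Omega,(\nu_x)_x)$ means that the \emph{Poisson transform}
$$f\longmapsto h_f,\qquad h_f(x)=\int_\Omega f\d\nu_x,$$
is an isometric isomorphism from $L^\infty(\Omega,\nu_o)$ onto $H^\infty(X,P)$. For a group $(\Gamma,\mu)$ the condition is the same, with the measures $\gamma\nu_o$.

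Let $P$ be irreducible and isotropic. By (B1) its powers are isotropic, so there are probability measures $a_n$ on $L^+$ with $P^n(x,y)=a_n(\lambda)/N_\lambda$ for $y\in V_\lambda(x)$. By the definition of $\nu_x$, every bounded function $u$ on $V$ satisfies
\begin{equation}\label{eq:polar}
P^nu(x)=\int_\Omega\sum_{\lambda\in L^+}a_n(\lambda)\,u\bigl(v_\lambda(x,\omega)\bigr)\d\nu_x(\omega).
\end{equation}

\begin{lem}\label{lem:osc}
Let $h\in H^\infty(X,P)$ and $r\ge0$, and put
$$u_r(z)=\max\{|h(y)-h(z)|: y\in V,\ d(y,z)\le r\}.$$
Then $P^nu_r(x)\to0$ for every $x\in V$.
\end{lem}
\begin{proof}
Let $\lambda\in L^+$. By irreducibility, $a_k(\lambda)>0$ for some $k$. Since $P^kh=h$,
\begin{align*}
\frac{a_k(\lambda)}{N_\lambda}\sum_{y\in V_\lambda(z)}(h(y)-h(z))^2&\le\sum_{y\in V}P^k(z,y)(h(y)-h(z))^2\\
&=P^k(h^2)(z)-h^2(z).
\end{align*}
Apply $P^n$ and evaluate at $x$. The right side becomes $P^{n+k}(h^2)(x)-P^n(h^2)(x)$, which tends to $0$ because $P^n(h^2)(x)$ is bounded and non-decreasing in $n$. There are finitely many $\lambda$ with $|\lambda|\le r$, so $P^n(u_r^2)(x)\to0$. We conclude by the Cauchy--Schwarz inequality.
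\end{proof}

\subsection{The boundary of the building}
\begin{theo}\label{theo:building}
The Poisson transform is an isometric isomorphism from $L^\infty(\Omega,\nu_o)$ onto $H^\infty(X,P)$. Its inverse sends $h$ to the limit of $h(v_{n\rho}(o,\cdot))$ in $L^1(\nu_o)$.
\end{theo}
\begin{proof}
By Lemma \ref{lem:mean} each $h_f$ is harmonic, and clearly $\|h_f\|_\infty\le\|f\|_\infty$.\medskip

\emph{Surjectivity.} Given $h\in H^\infty(X,P)$, put
$$f_n(\omega)=\sum_{\lambda\in L^+}a_n(\lambda)\,h\bigl(v_\lambda(o,\omega)\bigr).$$
Let $x\in V$ and $r=d(o,x)$. Expand $h(x)=P^nh(x)$ by \eqref{eq:polar}, and then use \eqref{eq:parallel} and \eqref{eq:polar} again:
\begin{align*}
\Bigl|h(x)-\int f_n\d\nu_x\Bigr|
&\le\int\sum_\lambda a_n(\lambda)\bigl|h(v_\lambda(x,\omega))-h(v_\lambda(o,\omega))\bigr|\d\nu_x(\omega)\\
&\le P^nu_r(x).
\end{align*}
This tends to $0$ by Lemma \ref{lem:osc}. The bounded sequence $(f_n)$ has a weak-$*$ cluster point $f$ in $L^\infty(\Omega,\nu_o)$. Since $\nu_x\ll\nu_o$, we get $h(x)=\int f\d\nu_x$ for every $x$.\medskip

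\emph{Inversion.} For $f\in L^\infty(\Omega,\nu_o)$, put $T_nf(\omega)=h_f(v_{n\rho}(o,\omega))$. By Lemma \ref{lem:mean},
$$\|T_nf\|_{L^1(\nu_o)}\le\frac1{N_{n\rho}}\sum_{y\in V_{n\rho}(o)}\int|f|\d\nu_y=\|f\|_{L^1(\nu_o)}.$$
If $f$ is a function of $v_{m\rho}(o,\cdot)$ for some $m$, then $T_nf\to f$ pointwise and boundedly by Lemma \ref{lem:conc}. Such functions are dense in $L^1(\nu_o)$, so $T_nf\to f$ in $L^1(\nu_o)$ for every $f$. In particular $\|f\|_\infty\le\|h_f\|_\infty$.
\end{proof}

\subsection{The boundary of a lattice}
\begin{proof}[Proof of Theorem \ref{A}]
The first assertion is Theorem \ref{theo:building}. Since it holds for every $P$, we may construct $\mu$ from the walk that jumps to a uniform point of $V$ within distance $r$, where $r$ is the largest norm of a fundamental coweight. This walk is isotropic, irreducible, symmetric and $\Aut(X)$-invariant. Call it $P$ and let $(Z_n)$ be its trajectory. Put
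$$\tau=\inf\{n\ge1:Z_n\in\Gamma o\},\qquad\mu(\gamma)=\frac{\m P_o(Z_\tau=\gamma o)}{|\Gamma_o|}.$$

\emph{Moments.} The walk projects to an irreducible chain $\bar P$ on $\Gamma\backslash V$, and
$$\frac{\bar P(\Gamma x,\Gamma y)}{|\Gamma_x|}=\frac1{|\Gamma_x||\Gamma_y|}\sum_{\gamma\in\Gamma}P(x,\gamma y)$$
is symmetric in $x$ and $y$. So $\Gamma x\mapsto1/|\Gamma_x|$ is a finite stationary measure, and $\bar P$ is positive recurrent. Hence $\tau$ is almost surely finite from every starting point, $\mu$ is a probability measure, and $\m E_o\tau<\infty$. If $\Gamma$ is uniform, then $\tau$ is a return time of a finite irreducible chain, so it has an exponential tail. As $d(o,Z_\tau)\le r\tau$, both moment assertions follow.

\emph{Symmetry and generation.} Reversing paths and then translating by $\gamma^{-1}$ gives
$$\m P_o(Z_\tau=\gamma o)=\m P_{\gamma o}(Z_\tau=o)=\m P_o(Z_\tau=\gamma^{-1}o),$$
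so $\mu$ is symmetric. Given $\gamma$, cut a path of positive length and probability from $o$ to $\gamma o$ at its visits to $\Gamma o$. This writes $\gamma$ as a product of elements of the support of $\mu$.

\emph{Harmonic functions.} The measure $\mu$ is left $\Gamma_o$-invariant, so bounded $\mu$-harmonic functions are right $\Gamma_o$-invariant. They are therefore the bounded functions $u$ on $\Gamma o$ satisfying $u(x)=\m E_xu(Z_\tau)$. If $h\in H^\infty(X,P)$, optional stopping gives $h(x)=\m E_xh(Z_\tau)$ for all $x\in V$. Thus $h|_{\Gamma o}$ is such a function, and it has the same norm as $h$. Conversely, given $u$, define $h(x)=\m E_xu(Z_\tau)$ on all of $V$. Then $h$ extends $u$, and conditioning on the first step gives
$$h(x)=\sum_{y\in\Gamma o}P(x,y)u(y)+\sum_{y\notin\Gamma o}P(x,y)h(y)=Ph(x).$$
So restriction is an isometric isomorphism $H^\infty(X,P)\to H^\infty(\Gamma,\mu)$. Its composition with the isomorphism of Theorem \ref{theo:building} sends $f$ to $\gamma\mapsto\int f\d(\gamma\nu_o)$. This is the Poisson transform of the $\Gamma$-space $(\Omega,\nu_o)$.
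\end{proof}

\section{The Weyl group and generic apartments}\label{sec:weyl}
Powers of $\Omega$ carry the corresponding powers of the harmonic measure class.

\subsection{The action on opposite pairs}
An opposite pair $a=(\omega,\omega')$ spans a unique apartment at infinity. Let $a(w)$ be the chamber of this apartment at Weyl distance $w\in W_0$ from $\omega$. The group $W_0$ acts on opposite pairs by $a\cdot w=(a(w),a(ww_0))$, and $(a\cdot w)(w')=a(ww')$.

The next proposition is known \cite{RT26,Der25}. Its proof uses the idea of prouniform measures \cite{BFL23,Der25,LW26}, but only for sets of alcoves, where the counting is immediate.

\begin{pro}\label{pro:weyl}
Almost every pair in $\Omega^2$ is opposite, and the action of $W_0$ preserves the measure class.
\end{pro}
\begin{proof}
For the first assertion, fix $\omega$, apply Lemma \ref{lem:opp} with $D(z)$ the germ of $\mc S(z,\omega)$, and use (B3).

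For a vertex $x$ of the same type as $0\in\Sigma$, let $O_x$ be the set of pairs with opposite germs at $x$. These countably many sets cover the opposite pairs. By (B3), $O_x$ is identified with the set of type-preserving embeddings $\phi:\Sigma\to X$ with $\phi(0)=x$, on which $W_0$ acts by precomposition. It suffices to show that $\nu_x\otimes\nu_x$, restricted to $O_x$, is invariant.

For a finite convex set $A$ of alcoves of $\Sigma$ containing the fundamental alcove, let $I(A)$ be the finite set of restrictions $\phi|_A$. We claim that for $A\subset B$, all fibres of $I(B)\to I(A)$ have the same size. By induction we may assume that $B$ is the convex hull of $A$ and of an alcove $C'\notin A$ which is $s$-adjacent to some $C\in A$. By convexity, $A$ lies on one side of the wall between $C$ and $C'$. So an extension of $\phi|_A$ to $C'$ preserves Weyl distances exactly when it sends $C'$ to an alcove of the $s$-panel of $\phi(C)$ other than $\phi(C)$. By regularity, the number of these depends only on $s$. A map preserving Weyl distances extends to $\Sigma$ \cite[Theorem 5.73]{AB08}, and the extension is unique on the convex hull of its domain. This proves the claim.

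The uniform probability measures on the sets $I(A)$ thus have a projective limit on $O_x$. It is $W_0$-invariant, since $\Sigma$ is exhausted by $W_0$-invariant sets $A$.

Now let $A_n$ be the set of alcoves in $(n\rho-\Sigma^+)\cap(-n\rho+\Sigma^+)$. It is the convex hull of the first and last alcoves crossed by the segment $[-n\rho,n\rho]$. Hence knowing $\phi|_{A_n}$ is the same as knowing
$$(\phi(n\rho),\phi(-n\rho))=(v_{n\rho}(x,\omega),v_{n\rho}(x,\omega')).$$
These two vertices also determine whether a pair $(\omega,\omega')$ belongs to $O_x$. So every fibre of $O_x\to I(A_n)$ has $\nu_x\otimes\nu_x$-measure $N_{n\rho}^{-2}$. As the $A_n$ exhaust $\Sigma$, the restriction of $\nu_x\otimes\nu_x$ to $O_x$ is proportional to the projective limit.
\end{proof}

\subsection{Three apartments}
\begin{pro}\label{pro:three}
Assume that $X$ has no factor of dimension $1$. Let $f$ be a measurable map from $\Omega$ to a standard Borel space, with $f(\omega)\ne f(\omega')$ for almost every $(\omega,\omega')$. Then $f$ takes at least three values on $a(W_0)$ for a set of pairs $a$ of positive measure.
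\end{pro}
\begin{proof}
Suppose not. Call an opposite pair \emph{good} if $f$ takes exactly two values on its apartment, and takes different values at any two opposite chambers of that apartment. By Proposition \ref{pro:weyl}, almost every pair is good.

Fix a simple reflection $s$ and let $U=\{w\in W_0:\ell(sw)<\ell(w)\}$. This half-apartment is the union of the minimal galleries from $s$ to $w_0$. Its complement $sU=Uw_0$ is the union of the minimal galleries from $1$ to $sw_0$. We claim that for almost every $a$,
\begin{equation}\label{eq:alt}
f\text{ is constant on }a(U),\quad\text{or}\quad f(a(sw))=f(a(w))\text{ for all }w\in W_0.
\end{equation}

Choose $\omega,\omega',\eta$ independently with law $\nu_o$, and put $a=(\omega,\omega')$. Let $p=(\omega,\eta)(s)$ be the projection of $\eta$ to the panel containing $a(1)$ and $a(s)$, and put
$$b=(p,a(w_0)),\qquad b'=(p,a(sw_0)).$$
By Proposition \ref{pro:weyl} the law of $p$ is absolutely continuous. Since $p$ is independent of $a(w_0)=\omega'$, so is the law of $b$. The pair $b'$ is obtained from $(a\cdot s,\eta)$ just as $b$ is obtained from $(a,\eta)$, so its law is absolutely continuous too. Hence $a$, $b$ and $b'$ are almost surely good. Moreover,
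\begin{equation}\label{eq:tripod}
b(w)=a(w),\qquad b'(w)=a(sw),\qquad b(ww_0)=b'(ww_0)\qquad(w\in U).
\end{equation}
Indeed, $a$ and $b$ agree at $w_0$. They also agree at $s$, where both give the projection of $\omega'$ to the $s$-panel of $\omega$. So they agree on $U$, and the same argument applies to $a\cdot s$ and $b'$. Likewise $b$ and $b'$ agree at $1$, and at $sw_0$ both give the projection of $p$ to the panel containing $a(w_0)$ and $a(sw_0)$. So they agree on $sU$.

Suppose that $f$ takes two values on $a(U)$. Passing to opposite chambers, it takes both of them on $a(sU)$. By \eqref{eq:tripod}, the three apartments then carry the same two values. For $w\in U$, both $f(a(w))$ and $f(a(sw))$ differ from the value at $b(ww_0)=b'(ww_0)$, so they are equal. This proves \eqref{eq:alt}.

By Proposition \ref{pro:weyl}, there is a good pair $a$ such that \eqref{eq:alt} holds for all $s$ and all the pairs $a\cdot w$. For each reflection of $W_0$, either the two sides of its wall are the two level sets of $w\mapsto f(a(w))$, or the reflection preserves these level sets. The function is not constant, so the first case occurs for some reflection $t$. It then occurs for no other reflection. Every other reflection therefore preserves the wall of $t$, and so commutes with $t$. Thus $W_0$ has a factor of rank $1$, a contradiction.
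\end{proof}

\section{Superrigidity}\label{sec:rigid}
In this section all factors of $X$ have dimension at least $2$, and $\Gamma$ is a lattice in $X$.

\subsection{Property (T)}
The following is due to Oppenheim \cite{Opp24} for uniform lattices; see \cite{LSW23} for type $\tilde A_2$. The proof is Oppenheim's, with dominated convergence in place of a finite fundamental domain.

\begin{pro}\label{pro:T}
The group $\Gamma$ has property (T).
\end{pro}
\begin{proof}
For distinct generators $s,t$ of the affine Weyl group, view the $\{s,t\}$-residues as finite bipartite graphs whose edges are alcoves. Let $\kappa_{st}$ be the maximum, over these graphs, of the second eigenvalue of the simple random walk. We quote two results.
\begin{itemize}
\item The matrix with diagonal entries $1$ and other entries $-\kappa_{st}$ is positive definite \cite[Lemma 4.5]{GRO22}. (For a product it is block diagonal.)
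\item Given such a positive definite matrix, and closed subspaces $\mc H_s$ of a Hilbert space whose Friedrichs angles have cosines at most $\kappa_{st}$, there is a constant $K$ with $\dist(F,\bigcap_s\mc H_s)^2\le K\sum_s\dist(F,\mc H_s)^2$ for all $F$ \cite[Theorem 1.2]{Kas11}.
\end{itemize}
Passing to a subgroup of finite index, assume that $\Gamma$ preserves types. Let $\pi$ be a unitary representation with a sequence $(\xi_n)$ of almost invariant unit vectors. Let $\mc H$ be the Hilbert space of $\pi$-equivariant functions $F$ on alcoves for which
$$\|F\|^2=\sum_i\|F(C_i)\|^2/|\Gamma_{C_i}|$$
is finite, where the $C_i$ represent the orbits. The total weight $\sum_i1/|\Gamma_{C_i}|$ is finite, since each vertex lies in boundedly many alcoves. Let $\mc H_s$ consist of the functions that are constant on $s$-panels.

We also have $\|F\|^2=\sum_R|\Gamma_R|^{-1}\sum_{C\in R}\|F(C)\|^2$, where $R$ runs over representatives of the residues of any fixed type of rank $1$ or $2$. So the projections onto $\mc H_s$ and $\mc H_s\cap\mc H_t$ are averages over residues. Computing residue by residue, the cosine of the angle between $\mc H_s$ and $\mc H_t$ is at most $\kappa_{st}$.

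Define $F_n\in\mc H$ by letting $F_n(C_i)$ be the average of $\pi(\gamma)\xi_n$ over $\gamma\in\Gamma_{C_i}$. For every alcove $C$ we have $\|F_n(C)\|\le1$ and $\|F_n(C)-\xi_n\|\to0$. By dominated convergence, $\|F_n\|$ has a positive limit and $\dist(F_n,\mc H_s)\to0$ for each $s$. Hence $\bigcap_s\mc H_s\ne0$. A nonzero element of this intersection is a constant function, whose value is an invariant vector.
\end{proof}

\subsection{Cocycles}
\begin{dfn}[\cite{GHL22}]\label{def:rigid}
Let a countable group $\Lambda$ act on a countable set $\m D$, and let $\mc P$ be the set of non-empty finite subsets of $\m D$. The group is \emph{geometrically rigid with respect to} $\m D$ if there exist:
\begin{itemize}
\item a non-empty compact metrizable $\Lambda$-space with an invariant Borel partition $K=K_{\mathrm{bdd}}\sqcup K_\infty$;
\item a Polish space $\Delta$ with a Borel $\Lambda$-action which is \emph{universally amenable}, that is, amenable for every quasi-invariant measure;
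\item equivariant Borel maps $K_{\mathrm{bdd}}\to\mc P$, $K_\infty\to\Delta$ and $\Delta^{(3)}\to\mc P$, where $\Delta^{(3)}$ is the set of triples of distinct points.
\end{itemize}
\end{dfn}

Fix a cocycle $c:\Gamma\times Y\to\Lambda$. A map $\psi$ from $Y$ to a $\Lambda$-space is \emph{equivariant} if it is measurable and $\psi(\gamma y)=c(\gamma,y)\psi(y)$ almost everywhere. We use the same word on extensions of $Y$. We quote two general results.
\begin{enumerate}
\item[(R1)] Let $B$ be the Poisson boundary of a symmetric generating measure on $\Gamma$. Then $B$ is an amenable $\Gamma$-space, and every measurable $\Gamma$-map from $B^2$ to a separable metric space with an isometric $\Gamma$-action is essentially constant \cite[Theorem 2.7]{BF14}. Amenability yields an equivariant map $Y\times B\to\Prob(K)$ \cite[Section 4.3]{Zim84}.
\item[(R2)] Consider a $\Lambda$-valued cocycle over an ergodic probability-preserving action of a group with property (T). If it admits an equivariant map to a universally amenable $\Lambda$-space, then it is cohomologous to a cocycle into a finite subgroup (\cite{SZ91}; see \cite[Lemma 4.16]{GHL22}).
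\end{enumerate}
By Theorem \ref{A}, (R1) applies to $B=\Omega$. The proof below follows that of \cite[Proposition 4.10]{GHL22}, with Proposition \ref{pro:three} in place of generalized Weyl groups.

\begin{proof}[Proof of Theorem \ref{B}]
It suffices to find an equivariant map $Y\to\mc P$. By ergodicity such a map takes values in a single orbit, so $c$ is cohomologous to a cocycle into the stabilizer of a non-empty finite subset of $\m D$. Suppose that there is no such map.

Applying (R1) to $L^1(Y)$ shows that $Y\times\Omega^2$ is ergodic. Applying it to $L^1(Y,\ell^1(\mc P))$, with the action twisted by $c$, shows that an equivariant map from $Y\times\Omega^2$ to the sub-probability measures on $\mc P$ depends only on $y$. \emph{Every such map vanishes almost everywhere}: otherwise the union of the atoms of maximal mass would define an equivariant map $Y\to\mc P$.

Take an equivariant map $Y\times\Omega\to\Prob(K)$. By the vanishing statement, its values give no mass to $K_{\mathrm{bdd}}$. It therefore yields an equivariant map $\theta:Y\times\Omega\to\Prob(\Delta)$. By Proposition \ref{pro:weyl}, the average
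$$M(y,a)=\frac1{|W_0|}\sum_{w\in W_0}\theta(y,a(w))$$
is defined almost everywhere on $Y\times\Omega^2$ and is equivariant. By the vanishing statement again, $M^{\otimes3}$ gives no mass to $\Delta^{(3)}$. Let $f(y,\omega)$ be the support of $\theta(y,\omega)$. We have shown that, almost everywhere,
\begin{equation}\label{eq:two}
\Bigl|\bigcup_{w\in W_0}f(y,a(w))\Bigr|\le2.
\end{equation}

By ergodicity, $|f|$ is essentially constant and the event $f(y,\omega)=f(y,\omega')$ is null or conull. If it is null, then \eqref{eq:two} forces $|f|=1$, and for almost every $y$ the map $f(y,\cdot)$ contradicts Proposition \ref{pro:three}. So $f$ depends only on $y$.

The set $\{(y,\delta):\delta\in f(y)\}$, with the action $\gamma(y,\delta)=(\gamma y,c(\gamma,y)\delta)$, is a measure-preserving extension of $Y$ of degree at most $2$. Let $Y'$ be one of its at most two ergodic components. It maps onto $Y$ up to a null set, and it maps equivariantly to $\Delta$. By Proposition \ref{pro:T} and (R2), the lift of $c$ to $Y'$ is cohomologous to a cocycle into a finite group. A finite subgroup of $\Lambda$ fixes an element of $\mc P$, so there is an equivariant map $Y'\to\mc P$. Taking unions over the fibres of $Y'\to Y$ gives an equivariant map $Y\to\mc P$, a contradiction.
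\end{proof}

\end{document}
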